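\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{REMARK}

\def \CC{{\mathbb{C}}}
\def \RR{{\mathbb{R}}}
\def \TT{{\mathbb{T}}}
\def \ZZ{{\mathbb{Z}}}
\def \JJ{{\mathcal{J}}}

\begin{document}

\title[Almost complex structures over polytopes with holes]
{Invariant almost complex structures over polytopes with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Poddar and Sarkar that a torus
manifold over a simple polytope with holes has an invariant almost
complex structure exactly when it has a positive omniorientation. We
trivialize the tangent bundle along a section of the orbit map and
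deform a constant complex structure, one face at a time. The
deformation exists because $\pi_d(S^{2r})=0$ for $d<2r$. We use no
obstruction cochains and no gluing of almost complex structures.
Kustarev's theorem on quasitoric manifolds is not assumed; it is the
case with no holes.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A smooth projective toric variety has a complex structure that is
preserved by the compact torus $\TT^n$. The quasitoric manifolds of
Davis and Januszkiewicz \cite{DJ} share its local form and have a
simple polytope as orbit space, but they need not be almost complex.
Problem 7.6 of \cite{DJ} asks when an invariant almost complex
structure exists. Kustarev \cite{Kus} proved that this happens exactly
when there is a positive omniorientation (see Definition \ref{pos}).
Poddar and Sarkar extended the criterion to torus manifolds over simple
polytopes with simple holes in Theorem 5.1 of \cite{PS}. In this
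article we give a direct proof of their theorem, in all dimensions and
for any number of holes (Theorem \ref{acs}).

The existing proof has two stages. The first is Kustarev's theorem,
where the structure is extended over successive skeleta of the
polytope. The obstruction on a face of dimension $d$ lies in
$\pi_{d-1}(SO(2d)/U(d))$. One identifies these groups coherently for
different faces, proves that the obstructions form a cocycle, writes it
as a coboundary, and corrects the structure on the previous skeleton;
see Lemmas 3.3--3.10 of \cite{Kus}. The same method is used for
orbifolds in \cite{GP}. The second stage, in \cite{PS}, modifies the
structures on several quasitoric manifolds near principal orbits and
glues them. The quasitoric criterion is also stated in Theorem 2.4 of
\cite{Civ}, but the argument there splits a stable complex structure by
a nonequivariant theorem, and such a splitting need not be invariant.

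We replace both stages by one deformation. The tangent bundle is
trivial along a section of the orbit map (Lemma \ref{trivial}), so it
has a complex structure there from the outset. We move this structure
until it commutes with the isotropy groups. On a face of dimension $d$
this only requires contracting maps from $S^d$ to spheres of larger
dimension (Lemma \ref{compress}), and no face is ever revisited. The
holes play no role after Lemma \ref{trivial}. The same argument yields
stable almost complex structures without moment angle manifolds
(Remark \ref{stable}).

The reduction to a section of the orbit map is due to Kustarev, and the
high connectivity of the inclusions between the spaces $SO(2r)/U(r)$ is
also used in his proof. Deforming a map cell by cell into a subspace is
the classical compression argument, see Lemma 4.6 of \cite{Hat}. Our
contribution is to apply it to a globally defined structure, with a
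subspace that depends on the face. Section \ref{def} contains the
definitions and section \ref{almost} contains the whole proof.

\section{Construction and omniorientation}\label{def}

\subsection{Combinatorial construction}
Let $P_0\subset\RR^n$ be a simple $n$-polytope, and let
$P_1,\ldots,P_s$ be pairwise disjoint simple $n$-polytopes in its
interior. We allow $s=0$. The associated \emph{polytope with holes} is
\begin{equation}
P=P_0-(P_1^{\circ}\cup\cdots\cup P_s^{\circ}).
\end{equation}
By a face of $P$ we mean a proper face of one of $P_0,\ldots,P_s$. Thus
every face is a disc, and the union of the faces is $\partial P$. Let
$F_1,\ldots,F_m$ be the facets and put $I(x)=\{i : x\in F_i\}$. If $x$
is in the relative interior of a face $F$ of dimension $d$, then $I(x)$
lists the $n-d$ facets that contain $F$.

A \emph{characteristic function} $\lambda$ assigns to each $F_i$ a
vector $\lambda_i\in\ZZ^n$ so that, for every $x$, the vectors
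$\lambda_i$ with $i\in I(x)$ are part of a basis of $\ZZ^n$. Let
$G_x\subset\TT^n=\RR^n/\ZZ^n$ be the subtorus determined by these
vectors. Set
\begin{equation}\label{quo}
M=M(P,\lambda)=(\TT^n\times P)/\sim,\qquad
(t,x)\sim(u,x)\ \text{ if }\ u^{-1}t\in G_x .
\end{equation}
The orbit map $\pi:M\to P$ has the continuous section $\iota(x)=[1,x]$.
The \emph{characteristic submanifolds} are $X_i=\pi^{-1}(F_i)$.

\subsection{Smooth structure}\label{smooth}
We take the smooth structure with which the theorem is stated, defined
in section 2.3 of \cite{PS}. Let $M_k$ be the quasitoric manifold over
$P_k$ given by $\lambda$, with its usual smooth structure \cite{BPR}.
Then $M$ is the fiber sum of $M_0,\ldots,M_s$. That is, neighborhoods
of principal orbits are identified with $\TT^n\times B$, where $B$ is
the open unit $n$-ball. The central orbits are removed, and what
remains is glued by the identity on $\TT^n$ and the usual connected sum
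map on $B-\{0\}$.

We need two features of this definition. The action on $M$ is smooth
and locally standard, that is, modeled on the coordinatewise action on
$\CC^n$ up to an automorphism of $\TT^n$. Also, the smooth orbit space
of the free part $\pi^{-1}(P^{\circ})$ is the connected sum of the open
polytopes $P_0^{\circ},\ldots,P_s^{\circ}$.

\subsection{Omniorientation}
Fix an invariant Riemannian metric on $M$, and let $N_i\subset
TM|_{X_i}$ be the normal plane bundle of $X_i$. At a point $y$ with
$\pi(y)=x$, the local model gives
\begin{equation}\label{split}
T_yM=W_y\oplus\bigoplus_{i\in I(x)}N_{i,y}.
\end{equation}
The isotropy group $G_x$ acts trivially on $W_y$, and it rotates the
planes $N_{i,y}$ through linearly independent characters. Hence
\eqref{split} is the isotypical decomposition. Its summands are
mutually orthogonal, and each is preserved by every linear map that
commutes with $G_x$.

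An \emph{omniorientation} consists of orientations of $M$ and of all
the $X_i$, or equivalently of $M$ and of all the $N_i$. Given one, let
$j_i$ be the positive rotation of $N_i$ by a right angle. Over a vertex
$v$ there is a single point of $M$, and the summand $W$ vanishes there.

\begin{defn}\label{pos}
The sign $\sigma(v)$ is $1$ if $\bigoplus_{i\in I(v)}j_i$ induces the
given orientation of $T_{\iota(v)}M$, and is $-1$ otherwise. The
omniorientation is positive if all vertices have sign $1$.
\end{defn}

\section{Almost complex structure}\label{almost}

In this section we prove two lemmas and then the theorem. The first
lemma supplies a complex structure on $V=\iota^{\ast}TM$, and the
second deforms it over a face.

\begin{lemma}\label{trivial}
The vector bundle $V$ over $P$ is trivial.
\end{lemma}

\begin{proof}
Since $P$ is a topological manifold with boundary, the inclusion of its
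interior $P^{\circ}$ is a homotopy equivalence. So it suffices to
trivialize $V$ over $P^{\circ}$. The action is free there, hence
$V|_{P^{\circ}}\cong TO\oplus\RR^n$, where $O$ is $P^{\circ}$ with the
smooth structure of the quotient $\pi^{-1}(P^{\circ})/\TT^n$. By
section \ref{smooth}, $O$ is a connected sum of $s+1$ copies of
$\RR^n=S^n-\{\mathrm{point}\}$. It is therefore $S^n$ with $s+1$ points
removed. This is an open subset of $\RR^n$, so $TO$ is trivial.
\end{proof}

Let $\JJ_r=SO(2r)/U(r)$ be the space of orthogonal complex structures
on $\RR^{2r}=\CC^r$ that induce the standard orientation. We regard
$\JJ_r$ as a subspace of $\JJ_{r+1}$ through $J\mapsto
J\oplus\sqrt{-1}$. Note that $\JJ_0=\JJ_1$ is a point.

\begin{lemma}\label{compress}
Let $D$ be a disc of dimension $d$, where $0\le d\le n$. Every map
$f:D\to\JJ_n$ with $f(\partial D)\subset\JJ_d$ is homotopic, relative
to $\partial D$, to a map into $\JJ_d$.
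\end{lemma}

\begin{proof}
Suppose $f$ takes values in $\JJ_{r+1}$ with $r\ge\max(d,1)$. Let
$e_1,\ldots,e_{2r+2}$ be the standard basis, let $S^{2r}$ be the unit
sphere of $e_{2r+1}^{\perp}$, and define
\[
p:\JJ_{r+1}\to S^{2r},\qquad p(J)=Je_{2r+1}.
\]
This map is equivariant for the group $SO(2r+1)$ fixing $e_{2r+1}$,
which is transitive on $S^{2r}$. So $p$ is a fiber bundle. Its fiber
over $e_{2r+2}$ is $\JJ_r$.

The map $p\circ f$ sends $\partial D$ to $e_{2r+2}$. As $d<2r$, it is
homotopic relative to $\partial D$ to the constant map with this value.
Lifting the homotopy relative to $\partial D$ moves $f$ into $\JJ_r$.
Do this for $r=n-1,n-2,\ldots,\max(d,1)$ in turn.
\end{proof}

\begin{theorem}\label{acs}
There is a $\TT^n$-invariant almost complex structure on $M(P,\lambda)$
if and only if $M(P,\lambda)$ has a positive omniorientation. Moreover,
every positive omniorientation is induced by such a structure.
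\end{theorem}

\begin{proof}
An invariant almost complex structure commutes with the isotropy
groups, so it preserves each summand of \eqref{split}. Use it to orient
$M$ and the $N_i$. Over a vertex, \eqref{split} is then a direct sum of
complex lines, so the sign is $1$.

Conversely, fix a positive omniorientation. By Lemma \ref{trivial}, $V$
has a positively oriented orthonormal frame. Thus maps $J:P\to\JJ_n$
correspond to orthogonal complex structures on $V$ that induce its
orientation. Call $J$ \emph{adapted} at $x$ if $J_x$ agrees with $j_i$
on $N_{i,\iota(x)}$ for all $i\in I(x)$. This is no condition when
$x\in P^{\circ}$.

We start with a constant $J$ and make it adapted everywhere. List the
faces in order of nondecreasing dimension. Let $F$ be a face of
dimension $d$, and suppose that $J$ is adapted on the union $A$ of the
earlier faces. Note that $A\cap F=\partial F$. The bundle $V|_F$ is the
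orthogonal sum of the $n-d$ plane bundles $\iota^{\ast}N_i$ with
$F\subset F_i$ and a bundle of rank $2d$. All of these are trivial,
since $F$ is a disc. So there is an isometric trivialization
\begin{equation}\label{frame}
V|_F\cong F\times(\RR^{2d}\oplus\CC^{n-d})
\end{equation}
in which these planes are the coordinate lines of $\CC^{n-d}$ and each
$j_i$ is $\sqrt{-1}$. We may assume that \eqref{frame} preserves
orientation. If $d>0$, reflect $\RR^{2d}$ if necessary. If $d=0$, this
is the hypothesis $\sigma(F)=1$.

In the trivialization \eqref{frame}, $J|_F$ is a map $F\to\JJ_n$. Its
value at $x$ lies in $\JJ_d$ exactly when $J_x$ agrees with $j_i$ for
all facets $F_i\supset F$. In particular it sends $\partial F$ into
$\JJ_d$. Lemma \ref{compress} deforms $J|_F$, relative to $\partial F$,
to a map into $\JJ_d$, and this map is adapted on the relative interior
of $F$. Keep $J$ fixed on $A$, and extend the deformation to $P$ by the
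homotopy extension property of the polyhedral pair $(P,A\cup F)$. The
new $J$ is adapted on $A\cup F$. After the last face, $J$ is adapted on
all of $P$.

Being adapted and orthogonal, $J_x$ preserves every summand of
\eqref{split} and is a rotation on each normal plane. Hence it commutes
with $G_x$. Therefore
\begin{equation}
J_{[t,x]}=dt\circ J_x\circ dt^{-1}
\end{equation}
is well defined, and it is continuous because $M$ has the quotient
topology. This is a continuous, invariant, orthogonal almost complex
structure on $M$ that induces the given omniorientation.

It remains to smooth it. Choose a smooth skew-symmetric endomorphism
$K$ of $TM$ with $\|K-J\|<1$ in the operator norm. Averaging over
$\TT^n$ makes $K$ invariant and keeps this inequality. Then
$K_u=(1-u)J+uK$ is skew-symmetric and invertible for $0\le u\le 1$. So
$K_u(-K_u^2)^{-1/2}$ is a path of invariant almost complex structures
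from $J$ to a smooth one. The induced omniorientation is constant along
the path.
\end{proof}

\begin{remark}\label{stable}
Positivity was used only to orient \eqref{frame} at the vertices. For
an arbitrary omniorientation, run the proof on $V\oplus\RR^2$, with the
trivial action on $\RR^2$. The first summand in \eqref{frame} becomes
$\RR^{2d+2}$, which can always be reflected, and the descent in Lemma
\ref{compress} is stopped at $\JJ_{d+1}$. We obtain an invariant
complex structure on $TM\oplus\RR^2$ that induces the given
omniorientation. This recovers the existence of stable almost complex
structures, which is proved in Lemma 5.1 of \cite{PS} by means of
moment angle manifolds.
\end{remark}

\begin{remark}
To glue two given invariant almost complex structures across the neck
of a fiber sum, one must join two maps $S^{n-1}\to\JJ_n$ by a homotopy.
This is an obstruction problem in $\pi_{n-1}(\JJ_n)$; see Lemma 3.2 of
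\cite{Kus2} and section 3 of \cite{KL}. It does not arise above, since
$J$ is defined on all of $P$ at every step.
\end{remark}

\begin{thebibliography}{Kus2}

\bibitem[BPR]{BPR} V. M. Buchstaber, T. E. Panov and N. Ray,
\emph{Spaces of polytopes and cobordism of quasitoric manifolds},
Mosc. Math. J. 7 (2007), 219--242.

\bibitem[Civ]{Civ} Y. Civan, \emph{Some examples in toric geometry},
arXiv:math/0306029.

\bibitem[DJ]{DJ} M. W. Davis and T. Januszkiewicz, \emph{Convex
polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62
(1991), 417--451.

\bibitem[GP]{GP} S. Ganguli and M. Poddar, \emph{Almost complex
structure, blowdowns and McKay correspondence in quasitoric orbifolds},
arXiv:1202.5578.

\bibitem[Hat]{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge
University Press, 2002.

\bibitem[KL]{KL} P. Konstantis and N. Lindsay, \emph{Exotic almost
complex circle actions on $6$-manifolds}, arXiv:2308.06832.

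\bibitem[Kus]{Kus} A. A. Kustarev, \emph{Equivariant almost complex
structures on quasitoric manifolds}, Proc. Steklov Inst. Math. 266
(2009), 133--141. Lemma numbers refer to \emph{Quasitoric manifolds
with invariant almost complex structure}, arXiv:0902.0250.

\bibitem[Kus2]{Kus2} A. A. Kustarev, \emph{Chern numbers of manifolds
with torus action}, arXiv:1506.05355.

\bibitem[PS]{PS} M. Poddar and S. Sarkar, \emph{A class of torus
manifolds with nonconvex orbit space}, Proc. Amer. Math. Soc. 143
(2015), 1797--1811. Numbering refers to arXiv:1109.0798.

\end{thebibliography}

\end{document}
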